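\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Point-primitive generalised quadrangles]{Cartesian products, involutions, and point-primitive generalised quadrangles}
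\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamberg, Popiel and Praeger found necessary conditions, for each non-affine O'Nan--Scott type, for a group to act primitively on the points of a thick finite generalised quadrangle. We give a short proof of their theorem which uses no computer calculations and no classification of primitive groups by fixity. Most of the case analysis disappears because the cases turn out to be empty: the types HS, HC and CD do not occur, and a product action has exactly two factors. For two factors we prove their fixity bound, with a better exponent, for all elements to which their argument applies. Their printed statement of that bound includes further elements, for which neither their argument nor ours establishes it.
\end{abstract}

\maketitle

\section{Introduction}

The classical generalised quadrangles are the natural geometries of the groups $\mathrm{PSp}_4(q)$, $\PSU_4(q)$ and $\PSU_5(q)$, and one would like to know how far their symmetry characterises them. A collineation group that is primitive on both points and lines is almost simple \cite{BGMRS}. Burness, Feng and Lu \cite{BFL} have recently shown that if such a group is also flag-transitive, then the quadrangle is classical. Much less is known when only primitivity on points is assumed. The basic result in that setting is due to Bamberg, Popiel and Praeger \cite[Theorem~1.1]{BPP}, who conjectured that the group must be affine or almost simple.

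The purpose of this paper is to give a simpler proof of their result, in the form below. We use the division of the non-affine primitive groups into the types HS (holomorph simple), HC (holomorph compound), SD (simple diagonal), CD (compound diagonal), PA (product action), AS (almost simple) and TW (twisted wreath); see \cite[Chapter~7]{PS}. The number of fixed points of a permutation $h$ of a set $\Omega$ is written $\fix_\Omega(h)$.

\begin{Thm}\label{main}
Let $\cQ$ be a thick finite generalised quadrangle with point set $\cP$, and let $G$ be a non-affine collineation group of $\cQ$ that is primitive on $\cP$. Then $G$ does not have type HS, HC or CD. For each of the other types, the condition in Table~\ref{tab:main} holds.
\end{Thm}

\begin{table}[ht]
\small\centering
\begin{tabular}{lll}
\toprule
Type & $\soc(G)$ & Condition \\
\midrule
SD & $T^k$ & $T$ is sporadic, or of exceptional Lie type, or $\Alt_n$ with $n\le18$, or of type \\
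&& $\A_n^\varepsilon$ or $\D_n^\varepsilon$ with $n\le 8$, or of type $\B_n$ or $\C_n$ with $n\le4$ \\
\midrule
PA & $T^r$ & $r=2$, and $\fix_\Omega(h)<|\Omega|^{1/2}$ for every $h\in H\setminus\{1\}$ such that \\
&& $(h,1)$ is a collineation; in particular, for every $h\in T\setminus\{1\}$ \\
\midrule
AS & $T$ & $\fix_\cP(g)<|\cP|^{4/5}$ for every $g\in G\setminus\{1\}$, or \\
&& $\cQ=\mathsf{Q}^-(5,2)$ and $T\cong\PSU_4(2)$ \\
\midrule
TW & $T^r$ & $\fix_\cP(g)<|\cP|^{4/5}$ for every $g\in G\setminus\{1\}$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The group $T$ is non-Abelian simple. In type PA, $\cP=\Omega^r$ and $G\le H\wr\Sym_r$, where $H\le\Sym(\Omega)$ is primitive with socle $T$.}\label{tab:main}
\end{table}

\begin{Rem}\label{scope}
The conclusions for HC, SD, AS and TW are those of \cite[Theorem~1.1]{BPP}. For HS, for CD, and for PA with $r\ge3$, that theorem leaves lists of possibilities, and Theorem~\ref{main} removes them all.

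For PA with $r=2$ there is a discrepancy. The table in \cite{BPP} asserts that $\fix_\Omega(h)<|\Omega|^{3/5}$ for \emph{every} $h\in H\setminus\{1\}$. This is deduced, in \cite[Proposition~6.2]{BPP}, from a corollary whose hypothesis is that $H^r$ consists of collineations. However, only $T^r$ is guaranteed to lie in $G$, so the argument applies just to those $h$ for which $(h,1)$ is a collineation. For all such $h$ we improve the exponent from $3/5$ to $1/2$. \emph{We do not prove the printed bound for the remaining elements of $H\setminus T$}, and we know of no proof of it. See Section~\ref{sec:discussion}.
\end{Rem}

We recall the terminology. A \emph{generalised quadrangle} is a geometry of points and lines in which two points lie on at most one line, and a point not on a line $\ell$ is collinear with exactly one point of $\ell$, called its \emph{nearest point} on $\ell$. It has \emph{order} $(s,t)$ if each line has $s+1$ points and each point is on $t+1$ lines, and it is \emph{thick} if $s,t\ge2$. We regard lines as sets of points, so that a \emph{collineation} is a permutation of the points preserving the set of lines. Distinct collinear points are called \emph{neighbours}. Throughout, $\cQ$ is a thick finite generalised quadrangle of order $(s,t)$, with point set $\cP$ of size $v$.

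The proof in \cite{BPP} plays an upper bound on the number of fixed points of a collineation against lower bounds from group theory. It needs three refinements of the upper bound, centraliser estimates at several thresholds for the finite simple groups, and computer searches. It also uses an earlier theorem on line-transitive groups \cite{BPPhol} and results of Liebeck, Shalev and Covato on the fixities of almost simple groups. The closest later work is that of Di and Feng \cite{DF}. They exclude type HS by analysing the possible fixed substructures of an involution, and they shorten the lists for SD and CD by further centraliser estimates. Type CD remains open in \cite{DF}, and type PA is not treated there. We do not reprove their shorter list for SD.

Our simplification comes from determining how the lines lie with respect to a Cartesian decomposition.

\begin{Thm}\label{product}
Suppose that a collineation group of $\cQ$ is primitive of type HC, CD or PA on $\cP$, and let $\cP=\Omega^r$ be the associated Cartesian decomposition. Then any two neighbours differ in all $r$ coordinates.
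\end{Thm}

Given this, one paragraph of arithmetic excludes HC and CD together, and the triangle inequality in an eigenspace of the collinearity graph gives $r=2$. Type HS is excluded by a short direct argument with involutions. For the other types we need only the following bound.

\begin{Thm}\label{fixed}
A non-identity collineation of $\cQ$ fixes at most $(s+1)\max\{s-1,t+1\}$ points. If $(s,t)\ne(2,4)$, then it fixes fewer than $v^{4/5}$ points.
\end{Thm}

The second assertion is from \cite[Theorem~1.3]{BPP}. The first is a special case of an eigenvalue bound of Behbahani and Lam \cite{BL} for strongly regular graphs. We prove both in Section~\ref{sec:fixed}, and deduce the SD case in Section~\ref{sec:SD}. That deduction is our only use of the Classification of Finite Simple Groups outside the O'Nan--Scott Theorem. Theorem~\ref{product} is proved in Section~\ref{sec:product}. Sections~\ref{sec:diag} and~\ref{sec:PA} treat the types CD, HC, HS and PA, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}. No result of \cite{BPPhol,BPP,DF} is assumed.

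\section{Fixed points of collineations}\label{sec:fixed}

We use the following standard facts, for which see \cite[Section~1.2, 2.2.1 and 1.9.1]{PT}. Part (iv) is a special case of Benson's congruence.

\begin{La}\label{basic}
The following hold for $\cQ$.
\begin{itemize}
\item[(i)] There are $v=(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. Moreover $s\le t^2$, $t\le s^2$, and $s+t$ divides $st(s+1)(t+1)$.
\item[(ii)] The collinearity graph is connected of valency $s(t+1)$, and its other eigenvalues are $s-1$ and $-(t+1)$. Two distinct points have $s-1$ common neighbours if they are collinear, and $t+1$ otherwise.
\item[(iii)] Suppose that $\cQ$ has a subquadrangle of order $(s',t')$, where $s',t'\ge1$. If $s'<s$ then $s't'\le s$, and if $t'<t$ then $s't'\le t$.
\item[(iv)] If some collineation maps no point to itself or to a neighbour, then $s+t$ divides $st+1$.
\end{itemize}
\end{La}

Since $2\le t\le s^2$, part (i) gives
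\begin{equation}\label{size}
\max\{s+1,t+1\}^2<v<(s+1)^4 .
\end{equation}

A \emph{secant} of a set $S\subseteq\cP$ is a line containing at least two points of $S$. Suppose that $S$ is the set of fixed points of a collineation group. The group fixes every secant, so $S$ is closed under taking nearest points on secants. Thus $S$, with its intersections with secants as lines, satisfies the two axioms of a generalised quadrangle. The resulting possibilities are listed in \cite[2.4.1]{PT}. The statement there is for a single collineation, but only this closure property is needed.

\begin{La}\label{closed}
Let $S$ be the set of fixed points of a collineation group, and suppose that $S$ has a secant. Then either some point of $S$ lies on all secants, or $S$ is a grid, a dual grid or a thick generalised quadrangle.
\end{La}

Here a \emph{grid} is a rectangular array, of size at least $2\times2$, whose lines are its rows and columns. A \emph{dual grid} is the dual of a grid, that is, a complete bipartite graph with its edges as lines. If some collineation group acts transitively on $S$, then the first alternative says that $S$ is contained in a line.

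\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $S$ be the set of fixed points of a collineation $\theta\ne1$. By Lemma~\ref{basic}(ii), the least non-zero Laplacian eigenvalue of the collinearity graph is $s(t+1)-(s-1)=st+1$. The number of edges between $S$ and $\cP\setminus S$ is therefore at least
\[
(st+1)\frac{|S|(v-|S|)}{v}=\frac{|S|(v-|S|)}{s+1}.
\]
If $P\notin S$, then each neighbour of $P$ in $S$ is also a neighbour of $P^\theta$, so there are at most $\max\{s-1,t+1\}$ of them. This proves the first assertion.

We have $(s^2-1)^5<(s^2t)^4<v^4$. So the second assertion holds whenever $(s+1)^5(t+1)^5<v^4$, that is, whenever
\[
\varphi(t):=\frac{(st+1)^4}{(t+1)^5}>s+1 .
\]
The derivative $\varphi'(t)$ has the sign of $4s-5-st$, so the minimum of $\varphi$ on $[2,s^2]$ is at an endpoint. For $s\ge3$ we have $\varphi(2)=(2s+1)^4/243>s+1$ and $\varphi(s^2)>(9/10)^5s^2>s+1$, as required.

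If $s=2$, then $t\in\{2,4\}$ by Lemma~\ref{basic}(i). Let $t=2$ and $P\notin S$. Then $\theta$ moves $P$, $P^\theta$, and every point adjacent to exactly one of them. By Lemma~\ref{basic}(ii) this accounts for at least $8$ of the $15$ points, and $7<15^{4/5}$.
\end{proof}

\section{Small conjugacy classes and point actions of type SD}\label{sec:SD}

This section follows the method of \cite[Sections~3 and~4]{BPP}, with the same choice of elements. We need only one threshold, and we count conjugates instead of computing centralisers.

\begin{Pro}\label{SD}
If a collineation group of $\cQ$ is primitive of type SD on $\cP$, with socle $T^k$, then $T$ is as in the first row of Table~\ref{tab:main}.
\end{Pro}

\begin{proof}
We may identify $\cP$ with $T^{k-1}$ so that the diagonal subgroup of $T^k$ acts by simultaneous conjugation. In particular $v\ne27$, so $(s,t)\ne(2,4)$. For $x\in T\setminus\{1\}$, the element $(x,\dots,x)$ fixes $|C_T(x)|^{k-1}$ points. Theorem~\ref{fixed} gives $|C_T(x)|<|T|^{4/5}$, or equivalently $|x^T|^5>|T|$.

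By the Classification, a group $T$ not allowed by Table~\ref{tab:main} occurs in Table~\ref{tab:classes}. In each row of that table, the fifth power of the third entry is at most the fourth entry, which is a contradiction. For $\Alt_n$ this follows by induction from $1938^5<19!/2$. In the other rows it follows from
\[
n^2-8n-8\ge0,\qquad 2n^2-9n-2\ge0,\qquad (2n-3)(n-9)\ge0
\]
respectively, together with $1.35^5<4.5$.

\begin{table}[ht]
\small\centering
\begin{tabular}{llll}
\toprule
$T$ & $x$ & $|x^T|$ is at most & $|T|$ is at least \\
\midrule
$\Alt_n$, $n\ge19$ & $3$-cycle & $n(n-1)(n-2)/3$ & $n!/2$ \\
$\A_n^\varepsilon(q)$, $n\ge9$ & transvection & $q^{2n+1}$ & $q^{n^2+2n-3}$ \\
$\B_n(q)$, $\C_n(q)$, $n\ge5$ & see text & $q^{2n}$ & $q^{2n^2+n-2}$ \\
$\D_n^\varepsilon(q)$, $n\ge9$ & long root element & $1.35\,q^{4n-6}$ & $4.5\,q^{2n^2-n-3}$ \\
\bottomrule
\end{tabular}
\medskip
\caption{Small conjugacy classes.}\label{tab:classes}
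\end{table}

It remains to justify the entries for the classical groups; see \cite{Taylor} for their geometry and orders. The group $\mathrm{SL}^\varepsilon_{n+1}(q)$ has $(q^{n+1}-\varepsilon^{n+1})(q^n-\varepsilon^n)/(q-\varepsilon)$ transvections, and $\mathrm{Sp}_{2n}(q)$ has $q^{2n}-1$. In $\Omega_{2n+1}(q)$ with $q$ odd, take $x$ to be the negative of a reflection of suitable spinor norm. Each conjugate of $x$ is determined by one of the $q^{2n}$ non-singular $1$-spaces. In $\Omega^\varepsilon_{2n}(q)$ there are $q-1$ long root elements for each totally singular $2$-space, giving a total of
\[
\frac{(q^n-\varepsilon)(q^{n-2}+\varepsilon)(q^{2n-2}-1)}{q^2-1}<\frac43\cdot\frac{129}{128}\,q^{4n-6}<1.35\,q^{4n-6}.
\]
Finally, $\prod_{i\ge2}(1-q^{-i})>1/2$ and $(1-q^{-9})\prod_{i\ge1}(1-q^{-2i})>2/3$. So in the three classical rows the order formulae show that $|T|$ exceeds $q^{n^2+2n}/(2q+2)$, $q^{2n^2+n}/4$ and $2q^{2n^2-n}/(3d)$ respectively, where $d=\gcd(4,q^n-\varepsilon)\le4q^3/27$. This gives the last column.
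\end{proof}

\section{Collinearity in a Cartesian product}\label{sec:product}

A point-primitive collineation group of type HC, CD or PA has the following form \cite[Chapters~5 and~7]{PS}.

\begin{Hyp}\label{hyp}
We have $\cP=\Omega^r$, where $r\ge2$ and $n=|\Omega|\ge5$. The collineation group $G\le H\wr\Sym_r$ is transitive on the coordinates, and the stabiliser of a coordinate induces $H$ on that copy of $\Omega$. The group $H$ is primitive of type HS, SD or AS respectively, and $G$ contains $M^r$, where $M=\soc(H)$.
\end{Hyp}

We assume this hypothesis throughout the section. Two properties of the transitive group $M$ will be used.
\begin{itemize}
\item[(M1)] \emph{The stabiliser $M_\alpha$ fixes no point of $\Omega$ other than $\alpha$.} Indeed, its fixed points form a block for $H$, and $M_\alpha\ne1$.
\item[(M2)] \emph{Some $g\in M\setminus\{1\}$ fixes at least two points of $\Omega$.} For HS and SD, take any non-identity element of the diagonal subgroup. For AS, the simple group $M$ would otherwise be a Frobenius group, contrary to Frobenius's theorem.
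\end{itemize}

A \emph{fibre} is a subset of $\cP$ obtained by prescribing one coordinate, and an \emph{axis} is obtained by prescribing all coordinates but one. By (M1), every fibre and every axis is the set of fixed points of a subgroup of $M^r$, so Lemma~\ref{closed} applies to them. The group $G$ is transitive on fibres and on axes. The stabiliser of a fibre is transitive on it, and the stabiliser of an axis is primitive on it. Write $\cP=\Omega\times Y$ and $M^r=M\times K$, where $Y=\Omega^{r-1}$ and $K=M^{r-1}$, and put $Y_\alpha=\{\alpha\}\times Y$.

\begin{La}\label{rectangle}
Every secant $\ell$ of $Y_\alpha$ has the form $\Omega'\times Y'$ with $\Omega'\subseteq\Omega$ and $Y'\subseteq Y$.
\end{La}

\begin{proof}
Write $\ell\cap Y_\alpha=\{\alpha\}\times Y'$, and let $(\beta,y)\in\ell$ with $\beta\ne\alpha$. We must show that $y\in Y'$ and $\{\beta\}\times Y'\subseteq\ell$.

The group $M_\alpha\times1$ fixes $\ell$ and moves $(\beta,y)$, so $\ell$ has two points in $\Omega\times\{y\}$. Hence $1\times K_y$ fixes $\ell$ too. The only point fixed by $M_\alpha\times K_y$ is $(\alpha,y)$. This point lies on $\ell$, since otherwise its nearest point on $\ell$ would also be fixed. So $y\in Y'$.

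Now let $y'\in Y'\setminus\{y\}$. Since $(\alpha,y)$ is a neighbour of both $(\alpha,y')$ and $(\beta,y)$, the transitivity of $M$ and $K$ shows that $(\beta,y')$ is a neighbour of both $(\beta,y)$ and $(\alpha,y')$. These are two points of $\ell$, so $(\beta,y')\in\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Let $F\subset\Omega$ be the set of fixed points of an element $g$ as in (M2), and let $\alpha\in F$. The collineation $(g,1,\dots,1)$ has fixed point set $S=F\times Y$, and
\[
Y_\alpha\subsetneq S\subsetneq\cP .
\]
Suppose that the theorem fails, so that $Y_\alpha$ has a secant.

\smallskip\noindent
\emph{Case 1: every secant of $Y_\alpha$ is contained in $Y_\alpha$.}
By \eqref{size}, $|Y|\ge v^{1/2}>s+1$. So by Lemma~\ref{closed}, $Y_\alpha$ is a subquadrangle of order $(s,t_1)$ with $t_1\ge1$. Then $S$, which has more than $(s+1)^2$ points, is a thick subquadrangle of order $(s,t_2)$ with $t_1<t_2<t$. Lemma~\ref{basic} gives $s^2\ge t\ge st_2\ge s^2t_1$, so $t_1=1$ and $t_2=s$. But then $|F|=|S|/|Y|=(s^2+1)/(s+1)$ is not an integer.

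\smallskip\noindent
\emph{Case 2: some secant $\ell_0$ of $Y_\alpha$ is not contained in $Y_\alpha$.}
By Lemma~\ref{rectangle}, $\ell_0$ is a secant of an axis. Neither a dual grid nor a non-square grid admits a point-primitive group. So by Lemma~\ref{closed} the axes have an order $(a,b)$ with $a\ge2$ and $b\ge0$, where $b=0$ means that an axis is contained in a line. Thus $n=(a+1)(ab+1)$.

A secant of an axis is a secant of a fibre for each of $r-1$ coordinates. By Lemma~\ref{rectangle}, applied to those coordinates, it is a Cartesian product of $r$ subsets of $\Omega$. Each of these subsets has size $1$ or $a+1$. Hence $s+1=(a+1)^j$, where $j$ is the number of coordinates that are not constant on the secant. In particular $j$ is the same for all secants of axes, and $\ell_0$ shows that $j\ge2$.

Suppose that $j<r$. Then $\ell_0$ lies in a fibre, so $Y_\alpha$ contains a whole line. On the other hand $|\ell_0\cap Y_\alpha|=(a+1)^{j-1}$. Having lines of two sizes, $Y_\alpha$ is a grid, with $(a+1)^{2j-1}$ points. It contains an axis, so $b\le1$ and $n=(a+1)^{b+1}$. Now $(b+1)(r-1)=2j-1$ forces $b=0$ and $r=2j$. Then $v=(s+1)^2$, contrary to \eqref{size}.

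So $j=r$, and $st+1=(ab+1)^r$. As $t\ge2$, we have $b\ge2$. The set $S$ contains an axis, so it is a thick subquadrangle, of order $(s_2,t_2)$ say. Fix an axis $X=\Omega\times\{y\}$. If a secant of $X$ contains $c\ge1$ points of $S\cap X$, then it contains $c(a+1)^{r-1}$ points of $S$. It is therefore a secant of $S$, and
\[
s_2+1=c(a+1)^{r-1}.
\]
In particular, $c$ is the same for all secants of $X$ that meet $S\cap X$. Since $X$ is connected and $X\not\subseteq S$, we have $c\le a$, and so $s_2<s$.

Also $c\ge2$. To see this, take distinct $P,P'\in S\cap X$ and a secant of $X$ through $P$. Either it contains $P'$, or the point on it nearest to $P'$ lies in $S\cap X$. In both cases $S\cap X$ contains two neighbours.

Now take a secant of $X$ containing $c$ points of $S\cap X$. Each of these points is on $b$ further secants of $X$, each containing another point of $S\cap X$. These further points are distinct, because nearest points are unique. Hence $|F|=|S\cap X|\ge c(b+1)$, and Lemma~\ref{basic}(iii) gives
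\[
(a+1)^r=s+1\ge s_2t_2+1=\frac{|F|\,n^{r-1}}{s_2+1}\ge(b+1)(ab+1)^{r-1}.
\]
This is impossible, because $b\ge2$ and $b^2\ge a$ imply that $(b+1)(ab+1)>(a+1)^2$.
\end{proof}

\begin{Cor}\label{onefactor}
Let $h\ne1$ be a permutation of $\Omega$ such that $\theta=(h,1,\dots,1)$ is a collineation. Then $\theta$ fixes no line, no two of its fixed points are collinear, and $\fix_\Omega(h)\le n/(s+1)$.
\end{Cor}

\begin{proof}
Suppose that $\theta$ fixes a line. By Theorem~\ref{product}, the points of this line have distinct second coordinates, so they are all fixed. They also have distinct first coordinates, so $\theta$ fixes at least $(s+1)n^{r-1}\ge(s+1)v^{1/2}$ points. By \eqref{size}, this contradicts Theorem~\ref{fixed}.

It follows that each line contains at most one fixed point. Counting the lines through fixed points gives $\fix_\Omega(h)\,n^{r-1}\le st+1=n^r/(s+1)$.
\end{proof}

\section{Primitive point actions of type CD, HC or HS}\label{sec:diag}

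The order of a non-Abelian finite simple group is even by the Feit--Thompson Theorem \cite{FT}. It is then divisible by $4$, since a group of twice odd order has a subgroup of index $2$.

\begin{Pro}\label{CD}
No collineation group of $\cQ$ is primitive of type CD or HC on $\cP$.
\end{Pro}

\begin{proof}
Otherwise Hypothesis~\ref{hyp} holds with $M=T^k$, $M_\alpha\cong T$ and $v=|T|^{(k-1)r}$. By Corollary~\ref{onefactor}, $M_\alpha\times1$ is semiregular on the $t+1$ lines through a point of $Y_\alpha$. So $|T|$ divides $t+1$. In particular,
\begin{equation}\label{primes}
t+1\text{ is divisible by $4$ and by every prime divisor of $s+1$.}
\end{equation}
Let $h\ne1$ lie in a simple direct factor of $M$. Then $(h,1,\dots,1)$ fixes no point, and by Theorem~\ref{product} it maps no point to a neighbour. By Lemma~\ref{basic}(iv), $s+t$ divides
\[
s(s+t)-(st+1)=(s+1)(s-1).
\]
By \eqref{primes}, $\gcd(s+t,s+1)=\gcd(t-1,s+1)$ divides $2$. Hence $s+t$ divides $2(s-1)$, and so equals it. Thus $s+1=(t+1)+2$. By \eqref{primes} again, $s+1$ is divisible neither by an odd prime nor by $4$. This is absurd, since $s\ge2$.
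\end{proof}

In the next proof, Step~1 is the argument of \cite[Lemmas~5.2 and~5.3]{BPP} in shortened form; it originates with Yoshiara \cite{Yoshiara}. Step~3 uses the familiar dihedral argument of Brauer and Fowler \cite{BF}, and ends, as Di and Feng \cite{DF} do, by counting the conjugates of a line. Step~2 replaces their analysis of fixed substructures.

\begin{Pro}\label{HS}
No collineation group of $\cQ$ is primitive of type HS on $\cP$.
\end{Pro}

\begin{proof}
Otherwise we may identify $\cP$ with a non-Abelian simple group $T$ so that all left and right multiplications are collineations. Let $\Delta$ be the set of neighbours of $1$, and $\cL_1$ the set of lines through $1$. Points $x$ and $y$ are neighbours if and only if $x^{-1}y\in\Delta$. The set $\Delta$ is closed under conjugation and inversion, so inversion preserves collinearity. The group $T$ acts on $\cL_1$ by conjugation.

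\smallskip\noindent
\emph{Step 1: each $U\in\cL_1$ is a subgroup of even order, and $t\ge s$.}
Let $a\in U\setminus\{1\}$. If $Ua\ne U$, then $U\cap Ua=\{a\}$. For $x\in U\setminus\{1,a\}$, the point $xa$ then lies outside $U$ and is collinear with both $x$ and $a$, which is impossible. So $Ua=U$, and $U$ is a subgroup. Since $|T|=(s+1)(st+1)$ is even, $s$ is odd and $|U|$ is even. For distinct $U,V\in\cL_1$, the lines $xV$ with $x\in U$ and $Uy$ with $y\in V$ make $UV$ a subquadrangle of order $(s,1)$. Hence $t\ge s$ by Lemma~\ref{basic}(iii).

\smallskip\noindent
\emph{Step 2: every involution lies in $\Delta$.}
Suppose that $z\notin\Delta$ is an involution. Let $U\in\cL_1$, and let $a\ne1$ be the point of $U$ nearest to $z$. Applying inversion, $a^{-1}\in U$ is also a neighbour of $z$, so $a^{-1}=a$. Thus all common neighbours of $1$ and $z$ are involutions. Right multiplication by $z$ interchanges $1$ and $z$, so $az$ is one of these common neighbours. Therefore $(az)^2=1$, and $z$ commutes with $a$. Conjugation by $z$ now fixes $1$ and $a$, and hence fixes $U$. So $z$ lies in the kernel of the action of $T$ on $\cL_1$. As $T$ is simple, this action is trivial. But then $U$ is a proper non-trivial normal subgroup of $T$, a contradiction.

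\smallskip\noindent
\emph{Step 3: $T$ is transitive on $\cL_1$.}
By Step~2, two distinct commuting involutions are neighbours of $1$ and of each other, so they lie on the same member of $\cL_1$. Let $U,V\in\cL_1$ be distinct, and choose involutions $a\in U$ and $b\in V$. If $ab$ had even order, then the involution in $\langle ab\rangle$ would commute with $a$ and $b$, and so would lie in $U\cap V=1$. Hence $ab$ has odd order, so $a$ is conjugate to $b$, and $U$ is conjugate to $V$.

\smallskip
It follows that $t+1=|T:N_T(U)|$ divides $|T:U|=st+1=s(t+1)-(s-1)$. So $t+1$ divides $s-1$, contrary to $t\ge s\ge2$.
\end{proof}

\section{Primitive point actions of type PA}\label{sec:PA}

To bound $r$, we represent the elements of $\Omega$ by unit vectors in an eigenspace, a standard device in algebraic graph theory \cite[Chapter~3]{BCN}. When $r\ge3$, two fibres with no edges between them are represented by nearby vectors. Primitivity then puts too many of the vectors close to any given one.

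We use the elementary fact that a primitive group with a suborbit of length $2$ is dihedral; see \cite[Section~18]{Wielandt}. Together with (M1), it shows that under Hypothesis~\ref{hyp} every orbit of $H_\alpha$ on $\Omega\setminus\{\alpha\}$ has length at least $3$.

\begin{Pro}\label{two}
If Hypothesis~\ref{hyp} holds, then $r=2$.
\end{Pro}

\begin{proof}
Suppose that $r\ge3$, and put
\[
m=\frac ns,\qquad c=\frac{st+1}{n}=\frac{n^{r-1}}{s+1},\qquad \mu=\frac{s+t}{c+s-1}.
\]
By (M2) and Corollary~\ref{onefactor}, $n\ge2(s+1)$, so $m>2$. Since $t<mc$ and $s<m(s-1)$, we have $\mu<m$. We shall show that $\mu>m$.

Let $q_{\alpha\beta}$ be the number of neighbours in $Y_\beta$ of a point of $Y_\alpha$. This does not depend on the point, because $K$ is transitive on $Y$. The matrix $(q_{\alpha\beta})$ is symmetric and $H$-invariant, and it represents the adjacency operator on functions of the first coordinate. Let $E$ be the orthogonal projection onto its $-(t+1)$-eigenspace, and let $J$ be the all-ones matrix. By Lemma~\ref{basic}(ii),
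\[
(q_{\alpha\beta})=(s-1)I+cJ-(s+t)E .
\]
Theorem~\ref{product} says that $q_{\alpha\alpha}=0$. Hence $\mu E$ is the Gram matrix of unit vectors $e_\alpha$, $\alpha\in\Omega$, with
\[
\langle e_\alpha,e_\beta\rangle=\frac{c-q_{\alpha\beta}}{c+s-1}\qquad(\alpha\ne\beta).
\]
From $EJ=0$ and $E^2=E$ we obtain
\begin{equation}\label{sums}
\sum_{\beta\in\Omega}\langle e_\alpha,e_\beta\rangle=0,\qquad
\sum_{\beta\in\Omega}\langle e_\alpha,e_\beta\rangle^2=\mu .
\end{equation}

Let $\Gamma$ be the graph on $\Omega$ in which distinct $\alpha$ and $\beta$ are adjacent when $q_{\alpha\beta}=0$. It has an edge, by (M2) and Corollary~\ref{onefactor}. It is therefore connected, since $H$ is primitive. If $\alpha$ and $\beta$ are adjacent in $\Gamma$, then, because $r\ge3$,
\[
\|e_\alpha-e_\beta\|^2=\frac{2(s-1)}{c+s-1}<\frac{2(s^2-1)}{n^{r-1}}<\frac{2}{m^2}.
\]
Fix $\alpha$. If $\beta$ is at distance $j\ge1$ from $\alpha$ in $\Gamma$, then the triangle inequality gives $\|e_\alpha-e_\beta\|^2<2j^2/m^2$. So
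\begin{equation}\label{near}
\langle e_\alpha,e_\beta\rangle>1-\frac{j^2}{m^2},\qquad
\langle e_\alpha,e_\beta\rangle^2\ge2\langle e_\alpha,e_\beta\rangle-1>1-\frac{2j^2}{m^2}.
\end{equation}
By \eqref{sums}, some $\langle e_\alpha,e_\beta\rangle$ is negative, so some $\beta$ is at distance greater than $m$ from $\alpha$. Hence for $1\le j\le m$ there are vertices at distance $j$ from $\alpha$. There are at least three of them, since they form a union of $H_\alpha$-orbits.

Choose an integer $d\ge1$ such that $x=(d+\frac12)/m$ lies in $[\frac12,\frac56]$. For $m\le3$ we may take $d=1$, and for $m>3$ the interval $[\frac m2,\frac{5m}6]$ has length greater than $1$. Note that $d<m$, and that $3x-2x^3\ge\frac54$ by concavity. Now \eqref{sums} and \eqref{near} give
\[
\mu>1+3\sum_{j=1}^d\Bigl(1-\frac{2j^2}{m^2}\Bigr)
=1+3d-\frac{d(d+1)(2d+1)}{m^2}
>(3x-2x^3)m-\frac12\ge\frac{5m}{4}-\frac12>m,
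\]
which is the required contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Propositions~\ref{CD} and~\ref{HS} exclude the types CD, HC and HS, and Proposition~\ref{SD} deals with type SD.

In type PA we have $r=2$ by Proposition~\ref{two}. Then $s+1>v^{1/4}=|\Omega|^{1/2}$ by \eqref{size}. So Corollary~\ref{onefactor} gives $\fix_\Omega(h)<|\Omega|^{1/2}$ whenever $h\ne1$ and $(h,1)$ is a collineation.

In types AS and TW the bound on fixed points follows from Theorem~\ref{fixed}, unless $(s,t)=(2,4)$. In that case $v=27$ is not a power of $|T|$, so the type is AS. Moreover $\cQ=\mathsf{Q}^-(5,2)$ by \cite[5.3.2]{PT}, and its full collineation group is $\PSU_4(2).2$. Thus $T$ is an insoluble subgroup of $\PSU_4(2)$, and $27$ divides $|T|$ because $T$ is transitive. The insoluble maximal subgroups of $\PSU_4(2)$ have orders $960$ and $720$ \cite{ATLAS}, so $T=\PSU_4(2)$. \qed

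\section{Discussion and open problems}\label{sec:discussion}

By Theorem~\ref{main}, a counterexample to the conjecture of Bamberg, Popiel and Praeger must have type SD, type TW, or type PA with two factors.

In the last case, the distinction made in Remark~\ref{scope} cannot be removed by a formal argument about permutation groups. For example, let $H=\Sym_5$ act on five points, and let $h$ be a transposition. The group generated by $\Alt_5\times\Alt_5$, $(h,h)$ and the interchange of coordinates is primitive of type PA and induces $H$ on each coordinate, but it does not contain $(h,1)$. Every non-identity element of $\Alt_5$ fixes fewer than $5^{1/2}$ points, whereas $h$ fixes more than $5^{3/5}$. It seems most natural to try to exclude the case altogether.

\begin{Prob}
Can Hypothesis~\ref{hyp} hold with $r=2$ and $H$ almost simple?
\end{Prob}

In an example, Theorem~\ref{product} and Lemma~\ref{basic}(iv), applied to a fixed-point-free element of $M$, show that $s+t$ divides $st+1$. This is compatible with $v=n^2$, as the parameters $t=s^2-s-1$ and $n=s^2-1$ show. For these parameters, adjacent vertices of the graph $\Gamma$ of Section~\ref{sec:PA} are represented by vectors at an angle of $60^\circ$, so the argument given there does not apply.

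\end{document}
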